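\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\vec\varphi}
\newcommand{\abso}[1]{\lvert#1\rvert}
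\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the embedding theorem for\\ Colombeau algebras without asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Nigsch's embedding theorem for Colombeau algebras without asymptotics by testing on a Dirichlet kernel times a fixed cutoff. No mollifier or moment condition is needed, and injectivity comes down to one estimate for the tail of a Fourier series.
\end{abstract}

\section{Introduction}

The algebras of J.~F.~Colombeau \cite{Col85,GKOS01} allow distributions to be multiplied while smooth functions keep their usual product. They are quotients of moderate by negligible functions, two classes traditionally described by growth rates in a parameter. E.~A.~Nigsch \cite{Nig17} described them instead by polynomial inequalities between seminorms of smoothing kernels. His embedding theorem \cite[Theorem~12]{Nig17} shows that the resulting quotient contains the distributions and has the smooth functions as a subalgebra. Three of its four assertions can be read off from the definitions. The substance lies in the fourth, which says that no nonzero distribution is negligible.

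The only direct proof known to us is the original one, which uses scaled mollifiers. Negligibility is first reformulated for germs of kernels \cite[Proposition~8]{Nig17}. One then needs a test function with vanishing moments up to an order determined by the negligibility estimate; see \cite[Section~4]{Nig18} for why a fixed order does not suffice. Finally, one needs two approximation results, a rate of convergence on smooth functions and convergence on distributions. In \cite{Nig17} the existence of the test function is taken as known and both approximation results are left to the reader. Injectivity can also be inherited from the special algebra through the mapping of \cite[Section~5.1]{Nig17}, but this relies on the corresponding mollifier estimates there (cf.~\cite{Del04}).

The proof in this article starts from the observation that the definition of negligibility never asks a kernel to concentrate near the diagonal. We may therefore test on
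\[ \chi(y) \sum_{\abso{\nu}_\infty \le j} e^{2\pi i \nu\cdot(x-y)} \qquad (j \in \bN) \]
with a fixed cutoff $\chi$. These kernels have a fixed support in $y$, so they enter the definition as it stands and germs are unnecessary. The same explicit sequence works for every polynomial bound, so there are no moment conditions to solve. A single Fourier tail estimate gives both approximation results. Since the kernels have finite rank, the distribution is only ever interchanged with a finite sum.

The plan of playing polynomial growth against rapid approximation is that of \cite{Nig17}, as is the verification of the three easy assertions. The tail estimate is classical. Fourier expansions also underlie the periodic Colombeau algebras of Valmorin \cite{Val96} and Pra\v{z}\'ak \cite{Pra07}, and Dave \cite{Dav07} proved analogous growth and approximation properties for spectral cutoffs on closed manifolds. These authors use expansions to define an embedding on a compact space. What we add is their use as local test kernels for Nigsch's embedding on an arbitrary open set.

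The theorem and its entire proof are in Section~\ref{sec_emb}. Two supplements follow: Section~\ref{sec_quot} records the routine verification that the quotient is a differential algebra, and Section~\ref{sec_elem} adapts the proof to the elementary variant of the construction.

\section{Preliminaries}

We keep the notation of \cite{Nig17}, with $\bN = \{1,2,\dotsc\}$ and $\bN_0 = \bN \cup \{0\}$. Fix an open set $\Omega \subseteq \bR^n$ and let $\cU_x(\Omega)$ be the set of open neighborhoods of $x$ in $\Omega$. We write $K \Subset L$ if $K$ is a compact subset of the interior of $L$, and $\cD_L(U)$ for the test functions on $U$ supported in $L$. All functions are complex-valued.

A \emph{kernel} on an open set $U \subseteq \Omega$ is an element $\vp \in C^\infty(U,\cD(\Omega))$. For $u \in \cD'(\Omega)$ we denote by $\langle u,\vp\rangle$ the smooth function $x \mapsto \langle u,\vp(x)\rangle$, whose derivatives are $\langle u,\pd_x^\alpha\vp\rangle$. In the same way $f \in C^\infty(\Omega)$ can be paired with a smooth mapping into $\cE'(\Omega)$. For $\vec\delta \colon x \mapsto \delta_x$ this gives $\langle f,\vec\delta\rangle = f$. We use the seminorms
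\begin{align*}
\norm{f}_{K,m} &:= \sup \{ \abso{\pd^\alpha f(x)} : x \in K,\ \abso{\alpha} \le m \},\\
\norm{\vp}_{K,m;L,l} &:= \sup \{ \norm{\pd_x^\alpha \vp(x)}_{L,l} : x \in K,\ \abso{\alpha} \le m \},\\
\norm{\vp}_{K,m;B} &:= \sup \{ \norm{\langle f,\vp\rangle}_{K,m} : f \in B \},
\end{align*}
where $B \subseteq C^\infty(\Omega)$ is bounded.

Smoothness of mappings between locally convex spaces, and their differentials $\ud^k$, are understood as in \cite{KM97}. For the embedding theorem it is enough to know that a continuous affine mapping is smooth, that its differential is its linear part, and that its higher differentials are zero.

From Fourier analysis we take one fact \cite[Chap.~VII, \S 1]{SW71}: a continuous $\bZ^n$-periodic function with absolutely summable Fourier coefficients is the sum of its Fourier series.

\section{The embedding theorem}\label{sec_emb}

We begin with the definitions of \cite[Section~3]{Nig17}.

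\begin{definition}
The \emph{basic space} $\cB(\Omega)$ is the algebra, under pointwise operations, of all families $R$ of smooth mappings $C^\infty(U,\cD(\Omega)) \to C^\infty(U)$, indexed by the open sets $U \subseteq \Omega$, which commute with restriction. For $u \in \cD'(\Omega)$ and $f \in C^\infty(\Omega)$, the elements $\iota u, \sigma f \in \cB(\Omega)$ act on kernels on $U$ by
\[ (\iota u)(\vp) := \langle u,\vp\rangle, \qquad (\sigma f)(\vp) := f|_U. \]
\end{definition}

Let $\cP_k$ be the set of polynomials in $y_0,\dotsc,y_k$ with nonnegative coefficients. Let $\cI_k$ be the set of polynomials in $y_0,\dotsc,y_k,z_0,\dotsc,z_k$ with nonnegative coefficients in which every monomial contains some $z_i$.

\begin{definition}\label{def_tests}
We call $R \in \cB(\Omega)$ \emph{negligible} if
\begin{gather*}
(\forall x \in \Omega)\ (\exists U \in \cU_x(\Omega))\ (\forall K,L \Subset U)\ (\forall m,k \in \bN_0)\ (\exists c,l \in \bN_0)\\
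(\exists \lambda \in \cI_k)\ (\exists B \subseteq C^\infty(\Omega) \text{ bounded})\ (\forall \vp_0,\dotsc,\vp_k \in C^\infty(U,\cD_L(U))):\\
\norm{\ud^k R(\vp_0)(\vp_1,\dotsc,\vp_k)}_{K,m} \le \lambda(y_0,\dotsc,y_k,z_0,\dotsc,z_k),
\end{gather*}
where $\lambda$ is evaluated at
\[ y_i = \norm{\vp_i}_{K,c;L,l}, \qquad z_0 = \norm{\vp_0 - \vec\delta}_{K,c;B}, \qquad z_i = \norm{\vp_i}_{K,c;B} \quad (i \ge 1). \]
We call $R$ \emph{moderate} if the same holds with $\lambda \in \cP_k$, so that $B$ and the $z_i$ do not occur. The sets of negligible and of moderate elements are $\cN(\Omega)$ and $\cM(\Omega)$.
\end{definition}

For $j \in \bN$ consider the Dirichlet kernel, the even function
\[ D_j(t) := \sum_{\nu \in \bZ^n,\ \abso{\nu}_\infty \le j} e^{2\pi i \nu\cdot t} \qquad (t \in \bR^n). \]

\begin{lemma}\label{lem_tail}
Let $Q$ be a translate of $(0,1)^n$ and $g \in \cD(Q)$. Then
\[ \norm{D_j * g - g}_{Q,m} \le C_n\, j^{-q}\, \norm{g}_{Q,m+n+q} \qquad (m \in \bN_0,\ j,q \in \bN), \]
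where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Derivatives commute with convolution, so let $m=0$. The periodic extension of $g$ has Fourier coefficients $\hat g(\nu) = \int g(y) e^{-2\pi i\nu\cdot y}\,\ud y$ and partial Fourier sums $D_j * g$. For $\nu \ne 0$, integrating by parts $n+q$ times in the direction of the largest $\abso{\nu_i}$ gives $\abso{\hat g(\nu)} \le \abso{\nu}_\infty^{-n-q} \norm{g}_{Q,n+q}$. At most $C_n s^{n-1}$ indices have $\abso{\nu}_\infty = s \ge 1$. Hence the series converges absolutely, its sum on $Q$ is $g$, and its tail is at most
\[ C_n \norm{g}_{Q,n+q} \sum_{s>j} s^{-q-1} \le C_n\, j^{-q}\, \norm{g}_{Q,n+q}. \qedhere \]
\end{proof}

\begin{theorem}[{\cite[Theorem~12]{Nig17}}]\label{thm_main}
For all $u \in \cD'(\Omega)$ and $f \in C^\infty(\Omega)$,
\begin{enumerate}[label=(\roman*)]
\item $\iota u \in \cM(\Omega)$,
\item $\sigma f \in \cM(\Omega)$,
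\item $\iota f - \sigma f \in \cN(\Omega)$,
\item $\iota u \in \cN(\Omega)$ implies $u = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)--(iii): Take $U = \Omega$. Given $K,L,m$, choose $C$ and $l$ such that $\abso{\langle u,\varphi\rangle} \le C\norm{\varphi}_{L,l}$ on $\cD_L(\Omega)$, and put $c = m$ and $B = \{f\}$. The three mappings are affine, so $\lambda = 0$ works for $k \ge 2$. By the definition of the seminorms, the remaining tests hold with the following $\lambda$:
\[
\begin{array}{c|ccc}
 & \iota u & \sigma f & \iota f - \sigma f\\ \hline
k=0 & C y_0 & \norm{f}_{K,m} & z_0\\
k=1 & C y_1 & 0 & z_1
\end{array}
\]

(iv): Let $x_0 \in \Omega$, let $U$ be the neighborhood given by negligibility of $\iota u$, and put $Q := x_0 + (-\frac12,\frac12)^n$. Choose a closed ball $K \Subset U \cap Q$ centered at $x_0$ and $\chi \in \cD(U \cap Q)$ equal to $1$ near $K$. With $L := \supp\chi$, the finite sums
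\[ \vp_j(x)(y) := \chi(y)\, D_j(x-y) \qquad (j \in \bN) \]
belong to $C^\infty(U,\cD_L(U))$. Definition~\ref{def_tests} with $k=m=0$ yields $c,l,B$ and $\lambda \in \cI_0$ such that for all $j$,
\begin{equation}\label{eq_test}
\norm{\langle u,\vp_j\rangle}_{K,0} \le \lambda\bigl( \norm{\vp_j}_{K,c;L,l},\ \norm{\vp_j - \vec\delta}_{K,c;B} \bigr).
\end{equation}
The first argument of $\lambda$ is $O(j^{n+c+l})$, since $D_j$ has $(2j+1)^n$ terms and each derivative costs a factor $O(j)$. For $f \in B$ we have $\langle f,\vp_j\rangle = D_j * (\chi f)$, and $f = \chi f$ near $K$. As $\chi B$ is bounded in $\cD(Q)$, Lemma~\ref{lem_tail} shows that the second argument is
\[ \sup_{f \in B} \norm{D_j * (\chi f) - \chi f}_{K,c} = O(j^{-q}) \qquad \text{for every } q \in \bN. \]
Every monomial of $\lambda$ contains the second argument, so \eqref{eq_test} gives $\langle u,\vp_j\rangle \to 0$ uniformly on $K$.

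Now let $\psi \in \cD_K(U)$. By the same lemma, $\chi \cdot (D_j * \psi) \to \chi\psi = \psi$ in $\cD_L(U)$. Since $D_j$ is even and a finite sum of exponentials,
\[ \langle u,\psi\rangle = \lim_{j\to\infty} \langle u, \chi\cdot(D_j * \psi)\rangle = \lim_{j\to\infty} \int_K \psi(x)\, \langle u,\vp_j(x)\rangle \,\ud x = 0. \]
Thus $u$ vanishes near the arbitrary point $x_0$, and so $u=0$.
\end{proof}

\section{The quotient algebra}\label{sec_quot}

To read Theorem~\ref{thm_main} as a statement about a differential algebra one needs \cite[Propositions~10 and~11, Theorem~13]{Nig17}. These were not used above. We verify them for completeness, along the lines of that paper.

Let $X$ be a smooth vector field on $\Omega$, write $\D_X = X\cdot\nabla$, and let $T$ be the Lie derivative of kernels, regarded as functions in $x$ and densities in $y$:
\[ (T\vp)(x)(y) := X(x)\cdot\nabla_x \vp(x)(y) + \Div_y \bigl( X(y)\,\vp(x)(y) \bigr). \]
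This operator preserves $C^\infty(U,\cD_L(U))$ and satisfies
\begin{equation}\label{eq_T}
\langle u,T\vp\rangle = \D_X\langle u,\vp\rangle - \langle \D_X u,\vp\rangle \qquad (u \in \cD'(\Omega)).
\end{equation}
The two derivations of $\cB(\Omega)$ associated with $X$ are
\[ (\widetilde\D_X R)(\vp) := \D_X(R(\vp)), \qquad (\widehat\D_X R)(\vp) := \D_X(R(\vp)) - \ud R(\vp)(T\vp). \]

\begin{proposition}
$\cM(\Omega)$ is an algebra containing $\cN(\Omega)$ as an ideal, and both are stable under $\widetilde\D_X$ and $\widehat\D_X$.
\end{proposition}

\begin{proof}
In Definition~\ref{def_tests} put $Y := 1 + \sum_i y_i$ and $Z := \sum_i z_i$. Since $L$ has finite measure and $B$ is bounded, $Z \le CY$. Hence moderateness and negligibility amount to bounds of the form $CY^N$ and $CY^NZ$, respectively, and the latter implies a bound of the former kind. Such bounds persist when $c,l,N,B$ are enlarged. They also persist when $U$ is shrunk, because multiplying the kernels by a cutoff in $x$ equal to $1$ near $K$ changes neither side. We may thus use common data for finitely many tests, and the algebraic claims follow from the triangle inequality and the Leibniz rule.

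For $\widetilde\D_X$, apply the test for $R$ with $m+1$ in place of $m$. The additional term in $\widehat\D_X R$ has, up to sign, the $k$-th differential
\[ \ud^{k+1}R(\vp_0)(T\vp_0,\vp_1,\dotsc,\vp_k) + \sum_{i=1}^k \ud^kR(\vp_0)(\vp_1,\dotsc,T\vp_i,\dotsc,\vp_k). \]
The tests for $R$ bound this in the required form, because with $B' := B \cup \D_X B$,
\begin{align*}
\norm{T\vp}_{K,c;L,l} &\le C \norm{\vp}_{K,c+1;L,l+1},\\
\norm{T\vp}_{K,c;B} &\le C \min\bigl( \norm{\vp}_{K,c+1;B'},\ \norm{\vp - \vec\delta}_{K,c+1;B'} \bigr).
\end{align*}
The first inequality follows from the formula for $T$. The second follows from \eqref{eq_T}, whose right side, for smooth $u$, is unchanged when $\vp$ is replaced by $\vp - \vec\delta$.
\end{proof}

Hence $\cG(\Omega) := \cM(\Omega)/\cN(\Omega)$ is a commutative, associative differential algebra with unit $\sigma 1$. By Theorem~\ref{thm_main}, $\iota$ induces a linear injection $\cD'(\Omega) \to \cG(\Omega)$ which agrees on $C^\infty(\Omega)$ with the algebra homomorphism $\sigma$. By \eqref{eq_T} it satisfies $\widehat\D_X \circ \iota = \iota \circ \D_X$.

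\section{The elementary version}\label{sec_elem}

The variant in \cite[Section~4]{Nig17} admits only the convolution kernels $\varphi^\star(x)(y) := \varphi(y-x)$ with $\varphi \in \cD(\bR^n)$. Our proof carries over if the cutoff is placed in the variable $y-x$. Write $\norm{\varphi}_c := \norm{\varphi}_{\bR^n,c}$.

\begin{definition}
Let $R(\varphi,x)$ be defined for $\varphi \in \cD(\bR^n)$ and $x \in \Omega$ with $x + \supp\varphi \subseteq \Omega$, and be smooth in $x$. We call $R$ \emph{negligible} if
\begin{gather*}
(\forall x \in \Omega)\ (\exists U \in \cU_x(\Omega))\ (\forall K \Subset L \Subset U)\ (\forall m \in \bN_0)\ (\exists c \in \bN_0)\ (\exists \lambda \in \cI_0)\\
(\exists B \subseteq C^\infty(U) \text{ bounded})\ (\forall \varphi \in \cD(\bR^n): K + \supp\varphi \subseteq L):\\
\norm{R(\varphi,\cdot)}_{K,m} \le \lambda\bigl( \norm{\varphi}_c,\ \norm{\varphi^\star - \vec\delta}_{K,c;B} \bigr),
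\end{gather*}
and \emph{moderate} if the same holds with a bound $\lambda(\norm{\varphi}_c)$, $\lambda \in \cP_0$. We put $(\iota^{\mathrm c} u)(\varphi,x) := \langle u,\varphi^\star(x)\rangle$ and $(\sigma^{\mathrm c} f)(\varphi,x) := f(x)$.
\end{definition}

\begin{theorem}[{\cite[Theorem~27]{Nig17}}]
With these notions, the four assertions of Theorem~\ref{thm_main} hold for $\iota^{\mathrm c}$ and $\sigma^{\mathrm c}$.
\end{theorem}

\begin{proof}
(i)--(iii): Use the row $k=0$ of the table above, with $c = m+l$.

(iv): Given $x_0$ and its neighborhood $U$, let $K$ and $L$ be the closed balls about $x_0$ of radii $r$ and $2r$, where $0<r<1/2$ is so small that $L \Subset U$. Let $V$ be the open ball of radius $r$ about $0$, choose $\chi \in \cD(V)$ with $\chi(0)=1$, and put $\varphi_j := \chi D_j$. For $h \in C^\infty(V)$, Lemma~\ref{lem_tail} applied to $\chi h$ at the origin gives
\[ \Bigl\lvert \int h(t)\varphi_j(t)\,\ud t - h(0) \Bigr\rvert \le C_{\chi,q}\, j^{-q}\, \norm{h}_{V,n+q}. \]
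Let $c,\lambda,B$ come from the test with $m=0$. Taking $h(t) = \pd^\alpha f(x+t)$ with $x \in K$, $f \in B$ and $\abso{\alpha} \le c$ shows that $\norm{\varphi_j^\star - \vec\delta}_{K,c;B} = O(j^{-q})$ for every $q$. Since $\norm{\varphi_j}_c = O(j^{n+c})$, we get $\langle u,\varphi_j^\star\rangle \to 0$ uniformly on $K$. For $\psi \in \cD_K(U)$, taking $h(t) = \pd^\alpha\psi(y-t)$ shows that $\psi * \varphi_j \to \psi$ in $\cD_L(U)$. Therefore
\[ \langle u,\psi\rangle = \lim_{j\to\infty} \langle u,\psi * \varphi_j\rangle = \lim_{j\to\infty} \int_K \psi(x)\,\langle u,\varphi_j^\star(x)\rangle\,\ud x = 0. \qedhere \]
\end{proof}

\begin{thebibliography}{GKOS01}

\bibitem[Col85]{Col85} J.~F.~Colombeau. \emph{Elementary Introduction to New Generalized Functions}. North-Holland, Amsterdam, 1985.

\bibitem[Dav07]{Dav07} S.~Dave. Geometrical embeddings of distributions into algebras of generalized functions. arXiv:0709.2039, 2007.

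\bibitem[Del04]{Del04} A.~Delcroix. Remarks on the embedding of spaces of distributions into spaces of Colombeau generalized functions. arXiv:math/0403310, 2004.

\bibitem[GKOS01]{GKOS01} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger and R.~Steinbauer. \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}. Kluwer, Dordrecht, 2001.

\bibitem[KM97]{KM97} A.~Kriegl and P.~W.~Michor. \emph{The Convenient Setting of Global Analysis}. American Mathematical Society, Providence, 1997.

\bibitem[Nig17]{Nig17} E.~A.~Nigsch. Colombeau algebras without asymptotics. arXiv:1704.08167, 2017.

\bibitem[Nig18]{Nig18} E.~A.~Nigsch. On association in Colombeau algebras without asymptotics. arXiv:1809.03865, 2018.

\bibitem[Pra07]{Pra07} D.~Pra\v{z}\'ak. Fourier series and the Colombeau algebra on the unit circle. \emph{Acta Univ. Carolin. Math. Phys.} 48.2 (2007), 81--93.

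\bibitem[SW71]{SW71} E.~M.~Stein and G.~Weiss. \emph{Introduction to Fourier Analysis on Euclidean Spaces}. Princeton University Press, Princeton, 1971.

\bibitem[Val96]{Val96} V.~Valmorin. A new algebra of periodic generalized functions. \emph{Z. Anal. Anwend.} 15.1 (1996), 57--74.

\end{thebibliography}

\end{document}
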